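\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mmi}{\mathfrak i}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ts}{\theta^\sharp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\title[The structure theorem for LCP Lie algebras]{A short proof of the
structure theorem for locally conformally product Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

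\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrada, del Barco and Moroianu
describing locally conformally product structures on unimodular solvable Lie
algebras. The main point is that covariant derivatives in the flat directions
are both nilpotent and skew-symmetric, and therefore vanish. Two trace
computations then recover the extension to non-solvable Lie algebras due to
del Barco and Moroianu.
\end{abstract}

\maketitle

\section{Introduction}

A compact conformal manifold is called locally conformally product (LCP) when
it is equipped with a closed, non-exact Weyl connection whose holonomy is
reducible and whose curvature is non-zero. Belgun and Moroianu \cite{BM}
expected that there would be no such manifolds, until Matveev and Nikolayevsky
\cite{MN} found one in dimension 3. By a theorem of Kourganoff \cite{Ko}, the
universal cover of an LCP manifold, with the metric defined by the connection,
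always splits off a Euclidean factor. Many examples were later obtained from
number fields by Flamencourt \cite{Fl}.

For left invariant structures on Lie groups, the Euclidean factor becomes a
flat subspace $\mmu$ of the Lie algebra $\mg$. The main theorem of Andrada,
del Barco and Moroianu \cite[Theorem 5.3]{AdBM} concerns the case where $\mg$
is unimodular and solvable. It says that $\mmu$ is an abelian ideal, lying in
the centre of $\mg':=[\mg,\mg]$, on which the Weyl connection $\nabla$ acts as
the adjoint representation. This reduces the classification to a semidirect
product construction \cite[Corollary 5.5]{AdBM}.

Their proof splits $\mg$ orthogonally along the first terms of its derived
series and evaluates the Koszul formula on a succession of triples of
summands. It also uses a characterisation of parallel subspaces by brackets, a
lemma on generators of nilpotent Lie algebras, and a separate curvature
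computation for abelian $\mg$. Del Barco and Moroianu \cite{dBM} subsequently
removed the solvability assumption. They classify the structures with
$\mmu=\mg$ using the Bochner formula and the list of spheres which are Lie
groups, and then treat the case $\mmu\ne\mg$ in
\cite[Theorems 4.2 and 4.9]{dBM}.

The purpose of this note is to give a simpler proof of the theorem. Instead of
determining the brackets one at a time, we prove the single identity
\[
\nabla_u=0\qquad\forall\; u\in\mmu .
\]
The operator $\nabla_u$ agrees with $\ad_u$ on a non-zero ideal containing
$\mg'$. Comparing their traces shows that $\nabla_u$ is skew-symmetric, which
gives $\mmu\subset\mg'$ at once. Comparing their powers then shows that
$\nabla_u$ is nilpotent. The argument needs no decomposition of $\mg$ and no
computation with the Koszul formula. Its only tools are Lie's theorem and the
normal form of skew-symmetric matrices.

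Some of the ingredients come from earlier work. Viewing a flat connection as a
representation and studying its kernel is Milnor's method for flat left
invariant metrics \cite[Theorem 1.5]{Mi}, and it is applied to the case
$\mmu=\mg$ in \cite[Section 3]{dBM}. Lemmas \ref{lm:kernel} and
\ref{lm:adapted} below reprove \cite[Lemmas 5.1 and 5.2]{AdBM}. The second one
keeps the trace argument of that paper, but applies it to the kernel rather
than to $\mg'$, so that abelian Lie algebras are covered too. The idea of
obtaining $\mmu\subset\mg'$ from the Lee vector is also in \cite{AdBM}, with a
longer computation. The proofs in Section 4 of \cite{dBM} were not available
to us, and we rely on the accounts of its results in the introduction of
\cite{dBM} and in \cite{dBM2,FM}. We thus make no step-by-step comparison with
that section, and individual steps below may have counterparts there.

Section 2 contains the definitions. In Section 3 we prove the theorem
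(Theorem \ref{teo:main}) and the resulting classification. Section 4, which is
not needed for these, shows that the non-solvable extension takes only two
more short arguments. No result from the literature on LCP structures is used
in the proofs.

\section{LCP structures on metric Lie algebras}

\subsection{Weyl connections and flat subspaces}

Let $\mg$ be a real Lie algebra of dimension $n$ with a scalar product $g$. As
in \cite{AdBM}, we assume that $n\ge3$; see Remark \ref{rem:dim}. The trace
form of $\mg$ is $H^\mg(x):=\tr\ad_x$, and $\mg$ is unimodular when $H^\mg=0$.
A form $\theta\in\mg^*$ is closed when $\theta(\mg')=0$. We write $\ts$ for
the vector dual to $\theta$.

The Weyl connection with Lee form $\theta$ is obtained from the Levi-Civita
connection $\nabla^g$ by
$\nabla_xy:=\nabla^g_xy+\theta(x)y+\theta(y)x-g(x,y)\ts$. It is denoted by
$\nabla^\theta$ in \cite{AdBM}. We will only use that it is torsion-free and
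conformal:
\begin{gather}
\nabla_xy-\nabla_yx=[x,y]\qquad\forall\; x,y\in\mg,\label{eq:T}\\
\nabla_x-\theta(x)\Id\in\so(\mg)\qquad\forall\; x\in\mg.\label{eq:C}
\end{gather}
These two properties determine the linear map $\nabla:\mg\to\gl(\mg)$. Indeed,
the difference of two solutions defines a trilinear form which is symmetric in
its first two arguments and skew-symmetric in its last two, hence zero. By
\eqref{eq:C}, if $\nabla_x$ preserves a subspace $V\subset\mg$, then
\begin{equation}\label{eq:tr}
\tr(\nabla_x|_V)=\theta(x)\dim V.
\end{equation}
The curvature of $\nabla$ is $R_{x,y}:=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

\begin{defi}[{\cite[Definition 2.3]{AdBM}}]
An LCP structure $(g,\theta,\mmu)$ on $\mg$ consists of a scalar product $g$,
a closed form $\theta\neq0$, and a subspace $\mmu\subset\mg$ such that
\[
\nabla_x\mmu\subset\mmu\quad\text{and}\quad R_{x,y}\mmu=0
\qquad\forall\; x,y\in\mg.
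\]
It is adapted if $\theta(\mmu)=0$, and non-degenerate if $\mmu\ne0$.
\end{defi}

The case $\mmu=\mg$ is allowed. We set $q:=\dim\mmu$. The conditions on $\mmu$
say exactly that
\[
\rho:\mg\to\gl(\mmu),\qquad \rho(x):=\nabla_x|_\mmu,
\]
is well defined and is a representation. Its kernel $\mk:=\ker\rho$ is an
ideal of $\mg$, and \eqref{eq:T} gives
\begin{equation}\label{eq:key}
\nabla_u|_\mk=\ad_u|_\mk\qquad\forall\; u\in\mmu.
\end{equation}

\subsection{Two classical facts}

The following can be found, for instance, in \cite[Chapters I and IV]{Kn}.

\begin{enumerate}
\item[(A)] If $\mg$ is solvable, the elements of $\mg'$ act nilpotently in
every finite-dimensional representation of $\mg$. This is Lie's theorem,
applied to the complexified representation.
\item[(B)] Commuting elements of $\so(q)$ are simultaneously block diagonal in
some orthonormal basis, with blocks
$\left(\begin{smallmatrix}0&-a\\a&0\end{smallmatrix}\right)$ and one extra zero
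entry if $q$ is odd. In particular, a nilpotent skew-symmetric endomorphism is
zero, and an abelian subalgebra of $\so(q)$ has dimension at most $q/2$.
\end{enumerate}

\section{LCP structures in the unimodular solvable case}

Let $(g,\theta,\mmu)$ be an LCP structure on $\mg$, with $\rho$ and $\mk$ as
above. We first look at the size of $\mk$.

\begin{lm}\label{lm:kernel}
If $\mg$ is solvable, then $\mg'\subset\mk$ and $\mk\neq0$.
\end{lm}

\begin{proof}
For $x\in\mg'$, the endomorphism $\rho(x)$ is nilpotent by (A) and
skew-symmetric by \eqref{eq:C}, so it is zero. Hence $\rho(\ker\theta)$ is an
abelian subalgebra of $\so(\mmu)$. By (B), its dimension is at most
$n/2<n-1=\dim\ker\theta$, so $\rho$ is not injective.
\end{proof}

\begin{lm}\label{lm:adapted}
If $\mg$ is unimodular and solvable, then $\theta(\mmu)=0$.
\end{lm}

\begin{proof}
For $u\in\mmu$, the image of $\ad_u$ lies in $\mg'\subset\mk$. By
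\eqref{eq:key} and \eqref{eq:tr},
\[
0=\tr\ad_u=\tr(\ad_u|_\mk)=\tr(\nabla_u|_\mk)=\theta(u)\dim\mk .
\]
Since $\mk\ne0$, we get $\theta(u)=0$.
\end{proof}

The next lemma holds on any Lie algebra.

\begin{lm}\label{lm:lee}
If $\theta(\mmu)=0$, then $[\ts,u]=\nabla_{\ts}u$ for all $u\in\mmu$, and
$\mmu\subset\mg'$.
\end{lm}

\begin{proof}
For $u\in\mmu$, the endomorphism $\nabla_u$ is skew-symmetric by \eqref{eq:C}.
As $\theta$ vanishes on $\mg'$ and on $\mmu$, \eqref{eq:T} yields
\[
g(\nabla_u\ts,x)=-\theta(\nabla_ux)=-\theta([u,x])-\theta(\nabla_xu)=0
\qquad\forall\; x\in\mg.
\]
Thus $\nabla_u\ts=0$, that is, $[\ts,u]=\nabla_{\ts}u$. Moreover
$g(\nabla_{\ts}u,u)=|\theta|^2|u|^2$ by \eqref{eq:C}, so $\nabla_{\ts}$ maps
$\mmu$ bijectively to itself. Therefore $\mmu=[\ts,\mmu]\subset\mg'$.
\end{proof}

We can now prove the structure theorem.

\begin{teo}[{\cite[Theorem 5.3]{AdBM}}]\label{teo:main}
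Suppose that $\mg$ is unimodular and solvable. Then every LCP structure
$(g,\theta,\mmu)$ on $\mg$ is adapted and satisfies $\nabla_u=0$ for all
$u\in\mmu$. Moreover:
\begin{enumerate}
\item $\mmu$ is an abelian ideal of $\mg$ and lies in the centre of $\mg'$;
\item $\nabla_xu=[x,u]$ for all $x\in\mg$ and $u\in\mmu$.
\end{enumerate}
\end{teo}

\begin{proof}
The three lemmas give $\theta(\mmu)=0$ and $\mmu\subset\mg'\subset\mk$. Let
$u\in\mmu$. Since $\nabla_ux=[u,x]+\nabla_xu$, the image of $\nabla_u$ lies in
the ideal $\mk$, where $\nabla_u$ agrees with $\ad_u$ by \eqref{eq:key}. Hence
\[
(\nabla_u)^{n+1}=(\ad_u)^n\circ\nabla_u=0,
\]
by (A) applied to $u\in\mg'$. So $\nabla_u$ is nilpotent. It is also
skew-symmetric, because $\theta(u)=0$, and thus $\nabla_u=0$.

Now \eqref{eq:T} becomes (2). It follows that $[\mg,\mmu]\subset\mmu$ and
$[\mg',\mmu]=\rho(\mg')\mmu=0$. Together with $\mmu\subset\mg'$, this
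proves (1).
\end{proof}

To state the classification, consider triples $(\mh,h,\beta)$ formed by a
non-unimodular Lie algebra $\mh$, a scalar product $h$ on $\mh$, and a
representation $\beta:\mh\to\so(q)$ with $q\ge1$. For such a triple we set
\begin{equation}\label{eq:model}
\begin{gathered}
\alpha:=-\tfrac1qH^\mh\Id+\beta,\qquad
\mg:=\mh\ltimes_\alpha\R^q,\qquad \mmu:=\R^q,\\
g:=h+\langle\cdot,\cdot\rangle_{\R^q},\qquad
\theta|_\mh:=-\tfrac1qH^\mh,\qquad\theta|_\mmu:=0.
\end{gathered}
\end{equation}
Here $\alpha$ is a representation because $H^\mh(\mh')=0$. When $\mh$ is
solvable, the condition $\beta(\mh')=0$ required in \cite{AdBM} holds
automatically, by (A) and (B).

\begin{cor}[{\cite[Corollary 5.5]{AdBM}}]\label{cor:class}
Up to isomorphism, \eqref{eq:model} is a bijection from the triples
$(\mh,h,\beta)$ with $\mh$ solvable onto the unimodular solvable Lie algebras
endowed with a non-degenerate LCP structure.
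\end{cor}

\begin{proof}
Start with a triple. The Lie algebra $\mg$ in \eqref{eq:model} is solvable, it
has dimension at least 3, and $\theta$ is closed and non-zero. It is
unimodular, since $\tr\ad_x=H^\mh(x)+\tr\alpha(x)=0$ for $x\in\mh$, and
$(\ad_u)^2=0$ for $u\in\mmu$. Let $D$ be the Weyl connection of $(\mh,h)$ with
Lee form $\theta|_\mh$. The formula
\[
\nabla_{x+u}(y+v):=D_xy+\alpha(x)v
\qquad\forall\; x,y\in\mh,\ \forall\; u,v\in\mmu
\]
satisfies \eqref{eq:T} and \eqref{eq:C}, so it defines the Weyl connection of
$(\mg,g)$ with Lee form $\theta$. This connection preserves $\mmu$ and acts on
it by the representation $x+u\mapsto\alpha(x)$. Hence $(g,\theta,\mmu)$ is an
LCP structure.

Conversely, take a non-degenerate LCP structure on a unimodular solvable Lie
algebra $\mg$, and put $\mh:=\mmu^\perp$ and $h:=g|_\mh$. Each $\nabla_x$
preserves $\mh$ by \eqref{eq:C}, so $\mh$ is a (solvable) subalgebra by
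\eqref{eq:T}. Theorem \ref{teo:main} gives $\mg=\mh\ltimes_\rho\mmu$, with
$\mmu$ abelian and $\theta(\mmu)=0$. Since $\theta$ is closed,
$\beta(x):=\rho(x)-\theta(x)\Id$ defines a representation
$\mh\to\so(\mmu)\simeq\so(q)$. Finally,
$0=\tr\ad_x=H^\mh(x)+q\theta(x)$ for $x\in\mh$. Thus
$\theta|_\mh=-\frac1qH^\mh$, and $\mh$ is non-unimodular because $\theta\ne0$.
The two constructions are inverse to each other.
\end{proof}

\begin{remark}\label{rem:dim}
The standing assumption $n\ge3$ was used only to show that $\mk\ne0$, and it
cannot be dropped (cf.\ \cite[Example 3.4]{dBM}). On the abelian Lie algebras
$\R$ and $\C$, with the standard scalar product and
$\theta=\operatorname{Re}$, the Weyl connection is $\nabla_xy=xy$. It is flat,
so one can take $\mmu=\mg$, whereas $\mg'=0$.
\end{remark}

\section{LCP structures without the solvability assumption}

In this section $(g,\theta,\mmu)$ is an LCP structure on an arbitrary Lie
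algebra $\mg$. Lemma \ref{lm:lee} still applies, so we only need substitutes
for Lemma \ref{lm:adapted} and for the nilpotency argument. The first one
extends a trace formula obtained for $\mmu=\mg$ in the proof of
\cite[Corollary 3.3]{dBM}.

\begin{pro}[{\cite[Theorem 4.2]{dBM}}]\label{pro:adapted}
If $\mg$ is unimodular and $\mmu\neq\mg$, then $\theta(\mmu)=0$.
\end{pro}

\begin{proof}
By \eqref{eq:T}, $\mmu$ is a subalgebra, and $\mmi:=\mk\cap\mmu$ is an ideal
of $\mmu$. For $u\in\mmu$, the map $\ad_u$ therefore preserves the flag
$\mmi\subset\mmu\subset\mg$. It agrees with $\nabla_u$ on $\mmi$ by
\eqref{eq:key}, and on $\mg/\mmu$ by \eqref{eq:T}. On
$\mmu/\mmi\simeq\rho(\mmu)\subset\gl(\mmu)$ it acts as the commutator with
$\rho(u)-\theta(u)\Id\in\so(\mmu)$. This action is skew-symmetric for the
scalar product $\tr(XY^*)$, hence trace-free. Adding the three traces and
using \eqref{eq:tr}, we find
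\[
0=\tr\ad_u=(\dim\mmi+n-q)\,\theta(u).
\]
As $q<n$, it follows that $\theta(u)=0$.
\end{proof}

\begin{pro}[{cf.\ \cite[Theorem 4.9]{dBM}}]\label{pro:ideal}
If $\theta(\mmu)=0$, then $\nabla_u=0$ for all $u\in\mmu$. Consequently
$\nabla_xu=[x,u]$ for all $x\in\mg$ and $u\in\mmu$, and $\mmu$ is an abelian
ideal.
\end{pro}

\begin{proof}
On the simply connected Lie group with Lie algebra $\mg$ we have
$\theta=d\varphi$ for some function $\varphi$, and $\nabla$ is the Levi-Civita
connection of $e^{2\varphi}g$ \cite[Theorem 1.159]{Be}. So $R$ has the
symmetries of a Riemannian curvature tensor, and
\[
g(R_{x,u}y,z)=-g(R_{y,z}u,x)=0
\qquad\forall\; x,y,z\in\mg,\ \forall\; u\in\mmu.
\]
Put $\xi:=\ts/|\theta|^2$. Then $\nabla_\xi=\Id+B$, where $B$ is
skew-symmetric and preserves $\mmu$. By Lemma \ref{lm:lee} we have
$[\xi,u]=u+Bu$, so the equation $R_{\xi,u}=0$ reads
\[
[B,\nabla_u]=\nabla_u+\nabla_{Bu}\qquad\forall\; u\in\mmu.
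\]
Compose with $\nabla_u$, take the trace, and let $u$ run through an
orthonormal basis $(e_i)$ of $\mmu$. Since $\tr([B,\nabla_u]\nabla_u)=0$,
summing gives
\[
0=\sum_i\tr(\nabla_{e_i}\nabla_{e_i})
+\sum_{i,j}g(Be_i,e_j)\tr(\nabla_{e_j}\nabla_{e_i}).
\]
The second sum vanishes, its terms being skew-symmetric in $i,j$. Each
$\nabla_{e_i}$ is skew-symmetric, so the first sum equals
$-\sum_i|\nabla_{e_i}|^2$. Hence $\nabla_u=0$ for all $u\in\mmu$, and the
remaining assertions follow from \eqref{eq:T}.
\end{proof}

With these two propositions in place of Theorem \ref{teo:main}, the proof of
Corollary \ref{cor:class} applies once the word ``solvable'' is deleted. It
shows that \eqref{eq:model}, for arbitrary triples $(\mh,h,\beta)$, gives
exactly the LCP structures with $0\ne\mmu\ne\mg$ on unimodular Lie algebras.
This is the description obtained in \cite[Corollary 4.10 and
Proposition 4.11]{dBM}.

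\end{document}
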